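\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\tr{tr}
\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}}
\def\bR{{\mathbf{R}}} \def\bC{{\mathbf{C}}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unimodular lattices and an explicit ideal]{Automorphisms of even unimodular lattices \\ and an explicit fractional ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bayer-Fluckiger and Taelman which determines when a power of an irreducible polynomial is the characteristic polynomial of an automorphism of an even unimodular lattice of signature $(r,s)$. For $r=s$ we write down the lattice by a formula. The remaining signatures are reached by changing an even number of signs in a hermitian form.
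\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Fix integers $r,s\geq 0$ with $r\equiv s \bmod 8$, and a monic polynomial $S\in\bZ[t]$ of degree $r+s$. Write $m(S)$ for the number of roots of $S$ outside the closed unit disc, with multiplicities. Suppose that $S$ has no linear factor. By work of Gross and McMullen \cite{GM}, it can be the characteristic polynomial of an automorphism of an even unimodular lattice of signature $(r,s)$ only if
\begin{enumerate}
\item[(C1)] $S(t)=t^{r+s}S(1/t)$, that is, $S$ is reciprocal,
\item[(C2)] $r-m(S)$ and $s-m(S)$ are non-negative and even,
\item[(C3)] each of $|S(1)|$, $|S(-1)|$, $(-1)^{(\deg S)/2}S(1)S(-1)$ is a square.
\end{enumerate}
The converse for irreducible $S$ was suggested in \cite{GM}, and proved there when $|S(\pm1)|=1$ (see also \cite{Bayer02}). Bayer-Fluckiger and Taelman settled the question, and the purpose of this paper is to give a simpler proof of their result.

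\begin{bigthm}[{\cite[Thm.~A]{BT}}]\label{bigthm:main}
Let $r,s\geq 0$ be integers with $r\equiv s\bmod 8$. Suppose that $S$ is a power of a monic irreducible polynomial $P\in\bZ[t]$, that $\deg S=r+s$, and that {\rm (C1)}, {\rm (C2)} and {\rm (C3)} hold. Then $S$ is the characteristic polynomial of an element of $\SO(\Lambda)$ for some even unimodular lattice $\Lambda$ of signature $(r,s)$.
\end{bigthm}

The theorem has been extended to number fields by Kirschmer \cite{Kirschmer}, and polynomials with distinct irreducible factors have been treated by Bayer-Fluckiger \cite{Bayer20,Bayer22} and Takada \cite{Takada22,Takada24}. As far as we know, all previous proofs of Theorem~\ref{bigthm:main} rest on the $p$-adic analysis of \cite{BT}; see \cite[\S~3]{BMS} for a recent summary of it.

\subsection{Strategy of proof}

In \cite{BT} a lattice is first shown to exist over every $\bZ_p$. This requires a residue map on equivariant Witt groups, a case distinction according to ramification, and, for $p=2$, spinor norms and the classification of $2$-adic lattices. A comparison of Hasse--Witt invariants then shows that the local solutions come from a global one.

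We use none of these tools, and no result of \cite{BT}. Our first step is to solve the problem for $r=s$ directly over $\bZ$, see \S~\ref{intro:explicit}. The solution lies in the trace form of a diagonal hermitian form. Our second step is to change the signs of the diagonal entries at real places. Each change moves $r-s$ by $4$, so the congruence $r\equiv s\bmod 8$ says that the number of changes needed is even. By class field theory, an even number of changes can be made without affecting the form over any $\bQ_p$, and the lattice can then be carried over to the new form.

The second step is classical: it is a special case of the theory of hermitian forms of Landherr \cite{Landherr} and Jacobson \cite{Jacobson}. We deduce it from two textbook facts, stated in \S~\ref{subsec:facts}. The idea of using the case $r=s$ as a base point, and comparing other signatures with it at the real places only, is due to Takada \cite{Takada24}. He obtains the base point from the local-global theory built on \cite{BT}. What is new here is that the base point can be written down, which makes that theory unnecessary for Theorem~\ref{bigthm:main}.

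\subsection{An explicit even unimodular lattice}\label{intro:explicit}

Let $P\in\bZ[t]$ be monic, irreducible and reciprocal of degree $2n$, and let $R$ be the monic integral polynomial with $P(t)=t^nR(t+t^{-1})$. Let $\alpha$ be a root of $P$, and let $x\mapsto\bar x$ be the involution of $E=\bQ(\alpha)$ with $\bar\alpha=\alpha^{-1}$.

\begin{bigthm}\label{bigthm:explicit}
If $P$ satisfies {\rm (C3)}, then there are integers $u$ and $v$ with $|P(1)|=(u+v)^2$ and $|P(-1)|=(u-v)^2$, and the fractional $\bZ[\alpha]$-ideal
\[
	\Lambda=\bZ[\alpha]+\bZ[\alpha]\,\frac{u+v\alpha}{\alpha-\alpha^{-1}}
\]
is an even unimodular lattice of signature $(n,n)$ for the form
\[
	(x,y)\mapsto \tr_{E/\bQ}\Big(\frac{x\bar y}{R'(\alpha+\alpha^{-1})}\Big).
\]
\end{bigthm}

The proof consists of one polynomial identity and one $2\times2$ determinant.

The sublattice $\bZ[\alpha]$ is the \emph{principal lattice} of McMullen \cite{McMullen}; it equals $\Lambda$ when $|P(\pm1)|=1$, the case considered in \cite{GM}. Enlarging an even lattice inside its dual is the standard technique of Nikulin \cite{Nikulin}. Our particular enlargement is a hermitian analogue of the ideal that Bhargava and Gross attach to an integral point on a hyperelliptic curve, see \cite{BhargavaGross} and \cite[\S~2]{Bhargava}. Indeed, (C3) says that one of the two curves $Y^2=\pm R(X)$ has integral points above both $X=2$ and $X=-2$.

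\section{Conventions}

Let $V$ be a finite-dimensional $\bQ$-vector space with a non-degenerate symmetric bilinear form $b$. If $V$ has signature $(r,s)$, we call $s$ its \emph{negative index}. A \emph{lattice} $\Lambda\subset V$ is the $\bZ$-span of a basis, and its dual is $\Lambda^\vee=\{x\in V\mid b(x,\Lambda)\subset\bZ\}$. It is \emph{unimodular} if $\Lambda=\Lambda^\vee$, and \emph{even} if $b(x,x)\in2\bZ$ for all $x\in\Lambda$. The same terms are used over $\bZ_p$.

If $L\subset\Lambda$ are even lattices, then $L\subset\Lambda\subset\Lambda^\vee\subset L^\vee$ and $[L^\vee:\Lambda^\vee]=[\Lambda:L]$. Therefore
\begin{equation}\label{eq:index}
	\text{$\Lambda$ is unimodular}\iff [\Lambda:L]^2=[L^\vee:L].
\end{equation}

\section{Hermitian forms and the principal lattice}\label{sec:hermitian}

This section fixes notation and proves two known lemmas; compare \cite{Milnor,GM,McMullen}.

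\subsection{Hermitian construction of isometries}

In \S\S~\ref{sec:hermitian}--\ref{sec:signs} we keep $P$, $R$, $\alpha$ and $E$ as in \S~\ref{intro:explicit}. Condition (C3) is assumed only where stated. The integers
\[
	R(2)=P(1),\qquad R(-2)=(-1)^nP(-1)
\]
are non-zero. Put $\beta=\alpha+\alpha^{-1}$ and $E_0=\bQ(\beta)$. Since $\alpha^2-\beta\alpha+1=0$ and $\bar\alpha\neq\alpha$, the extension $E/E_0$ is quadratic, and $R$ is the minimal polynomial of $\beta$.

For $\lambda=(\lambda_1,\dots,\lambda_N)\in(E_0^\times)^N$, let $V_\lambda$ be the $\bQ$-vector space $E^N$ with the non-degenerate symmetric bilinear form
\[
	b_\lambda(x,y)=\tr_{E/\bQ}\big(\lambda_1x_1\bar y_1+\dots+\lambda_Nx_N\bar y_N\big).
\]
Multiplication by $\alpha$ is an isometry of $V_\lambda$, with characteristic polynomial $P^N$ and determinant $P(0)^N=1$.

\subsection{The signature}

Let $T$ be the set of real places $w\colon E_0\to\bR$ with $|w(\beta)|<2$. These correspond to the roots of $R$ in the interval $(-2,2)$. Let $\nu(\lambda)$ be the number of pairs $(i,w)\in\{1,\dots,N\}\times T$ with $w(\lambda_i)<0$.

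\begin{lemma}\label{lemma:signature}
We have $m(P)=n-|T|$, and $V_\lambda$ has negative index $m(P^N)+2\nu(\lambda)$.
\end{lemma}

\begin{proof}
A root $z$ of $P$ lies on the unit circle if and only if $z+z^{-1}\in(-2,2)$. There are $2|T|$ such roots, and the others come in pairs $z,z^{-1}$. This gives the first claim.

For the second we may assume $N=1$. The space $\bR\otimes V_\lambda$ is the orthogonal sum of the algebras $E_w=E_{0,w}[t]/(t^2-\beta t+1)$, where $w$ runs over the infinite places of $E_0$. If $w\in T$, then $E_w=\bC$ and $b_\lambda(x,x)=2w(\lambda)|x|^2$. If $w\notin T$, then $E_w=E_{0,w}\times E_{0,w}$, and both factors are totally isotropic because the involution exchanges them. So the places outside $T$ together contribute the signature $(n-|T|,n-|T|)$.
\end{proof}

\subsection{The principal lattice}

Put
\[
	A=\bZ[\alpha],\qquad A_0=\bZ[\beta],\qquad \delta=\alpha-\alpha^{-1},\qquad \kappa=1/R'(\beta).
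\]
As $P(0)=1$, the element $\alpha$ is a unit of $A$. Hence $\bar A=A$ and $A=A_0+A_0\alpha$. Note that $\bar\delta=-\delta$.

We will use Euler's formula \cite[\S~III.6]{Serre}: if $\xi$ is an algebraic integer with minimal polynomial $f$, then the dual of $\bZ[\xi]$ for the form $\tr_{\bQ(\xi)/\bQ}(xy)$ is $f'(\xi)^{-1}\bZ[\xi]$.

\begin{lemma}\label{lemma:principal}$~$
\begin{enumerate}
\item If $x\in A$, then $x\bar x$ and $(x-\bar x)/\delta$ lie in $A_0$.
\item If $x\in E$ and $x\bar x\in A_0$, then $b_\kappa(x,x)\in2\bZ$.
\item The lattice $A\subset V_\kappa$ is even, $A^\vee=\delta^{-1}A$, and $[A^\vee:A]=|P(1)P(-1)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=x_0+x_1\alpha$ with $x_0,x_1\in A_0$, then the two elements in (i) are $x_0^2+\beta x_0x_1+x_1^2$ and $x_1$. Part (ii) follows from $b_\kappa(x,x)=2\tr_{E_0/\bQ}(\kappa x\bar x)$ and Euler's formula for $\beta$. Together they show that $A$ is even.

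Differentiating $P(t)=t^nR(t+t^{-1})$ gives $P'(\alpha)=\alpha^{n-1}\delta R'(\beta)$. By Euler's formula for $\alpha$ we get $A^\vee=R'(\beta)P'(\alpha)^{-1}A=\delta^{-1}A$. The index of $A$ in this lattice is $|\Nm_{E/\bQ}(\alpha^2-1)|=|P(1)P(-1)|$.
\end{proof}

\section{Even unimodular lattices with \texorpdfstring{$r=s$}{r=s}}\label{sec:split}

\subsection{The explicit ideal}

\begin{proof}[Proof of Theorem \ref{bigthm:explicit}]
The squares $|P(1)|$ and $|P(-1)|$ have the same parity, so their square roots can be written as $u+v$ and $u-v$ with $u,v\in\bZ$. By (C3) the product $R(2)R(-2)$ is positive. Hence there is a sign $\epsilon\in\{\pm1\}$ with
\[
	\epsilon R(2)=(u+v)^2,\qquad \epsilon R(-2)=(u-v)^2.
\]
In other words, the polynomial $u^2+uvX+v^2-\epsilon R(X)$ vanishes at $X=\pm2$. It therefore equals $(4-X^2)Q(X)$ for some $Q\in\bZ[X]$. Substituting $X=t+t^{-1}$ we obtain the identity
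\begin{equation}\label{eq:key}
	(u+vt)(u+vt^{-1})+(t-t^{-1})^2\,Q(t+t^{-1})=\epsilon\,t^{-n}P(t)
\end{equation}
in $\bZ[t^{\pm1}]$. Put $c=u+v\alpha$ and $\gamma=c/\delta$, so that $\Lambda=A+A\gamma$ and $A\subset\Lambda\subset A^\vee$.

\medskip\noindent
\emph{The lattice is even}.
At $t=\alpha$ the identity \eqref{eq:key} reads $\gamma\bar\gamma=Q(\beta)$. So for $z=x+y\gamma$ with $x,y\in A$ we have
\[
	z\bar z=x\bar x+y\bar y\,Q(\beta)+\frac{\bar xyc-x\bar y\bar c}{\delta}.
\]
All three terms lie in $A_0$ by Lemma \ref{lemma:principal}(i), and $b_\kappa(z,z)\in 2\bZ$ by Lemma \ref{lemma:principal}(ii).

\medskip\noindent
\emph{The lattice is unimodular}.
Multiplication by $\delta$ gives
\[
	A^\vee/\Lambda\;\cong\; A/(\delta,c)\;=\;\bZ[t^{\pm1}]/(P,\;t-t^{-1},\;u+vt).
\]
By \eqref{eq:key} the generator $P$ is redundant. Hence $A^\vee/\Lambda$ is isomorphic to the cokernel of multiplication by $u+vt$ on $\bZ[t]/(t^2-1)$. This map has matrix $\left(\begin{smallmatrix}u&v\\v&u\end{smallmatrix}\right)$, so $[A^\vee:\Lambda]=|u^2-v^2|$. Since $[A^\vee:A]=(u^2-v^2)^2$ by Lemma \ref{lemma:principal}(iii), we find $[\Lambda:A]=|u^2-v^2|$, and \eqref{eq:index} applies.

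\medskip\noindent
\emph{The signature}.
The polynomial $R$ has simple roots and has the same sign at $2$ and $-2$. So it has an even number of roots in $(-2,2)$, and the signs of $R'$ at these roots alternate. Thus $\nu(\kappa)=|T|/2$, and $V_\kappa$ has negative index $n$ by Lemma \ref{lemma:signature}.
\end{proof}

\begin{example}
For $P=t^4+3t^3+8t^2+3t+1$ we have $P(1)=16$, $P(-1)=4$ and $R=X^2+3X+6$. We may take $(u,v)=(3,1)$, and then $Q=1$. The lattice $\Lambda$ contains $A$ with index $8$, and in the basis $1,\alpha,\gamma,\alpha\gamma$ its Gram matrix is
\[
	\begin{pmatrix}0&1&0&1\\1&0&0&0\\0&0&0&1\\1&0&1&0\end{pmatrix}.
\]
\end{example}

\subsection{Powers of \texorpdfstring{$P$}{P}}

The next lemma is the usual gluing of a lattice to its negative \cite{Nikulin}. It does not need (C3).

\begin{lemma}\label{lemma:double}
The space $V_{(\kappa,-\kappa)}$ has signature $(2n,2n)$ and contains an $\alpha$-stable even unimodular lattice.
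\end{lemma}

\begin{proof}
The signature is clear. The lattice $M=\{(x,y)\in A^\vee\oplus A^\vee\mid x-y\in A\}$ is $\alpha$-stable. It is even, because
\[
	b_\kappa(x,x)-b_\kappa(y,y)=b_\kappa(x-y,x-y)+2b_\kappa(x-y,y)\in2\bZ
\]
for $(x,y)\in M$. It contains $A\oplus A$ with index $[A^\vee:A]$, so it is unimodular by \eqref{eq:index}.
\end{proof}

\begin{corollary}\label{cor:split}
If $N\geq1$ and $P^N$ satisfies {\rm (C3)}, then there is a $\lambda\in(E_0^\times)^N$ such that $V_\lambda$ has signature $(nN,nN)$ and contains an $\alpha$-stable even unimodular lattice.
\end{corollary}

\begin{proof}
Take $\lambda=(\kappa,-\kappa,\kappa,\dots)$. If $N$ is even, use $N/2$ copies of the lattice of Lemma \ref{lemma:double}. If $N$ is odd, then (C3) for $P^N$ implies (C3) for $P$, and we use $(N-1)/2$ such copies together with the lattice of Theorem \ref{bigthm:explicit}.
\end{proof}

\section{Changing signs in a hermitian form}\label{sec:signs}

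\subsection{Two classical facts}\label{subsec:facts}

\begin{theorem}[{\cite[63:18, 63:19]{OMeara}}]\label{thm:universal}
A non-degenerate quadratic form in four variables over a finite extension of $\bQ_p$ represents every non-zero element.\qed
\end{theorem}

\begin{theorem}[{\cite[71:19, 71:19a]{OMeara}}]\label{thm:reciprocity}
Let $E/E_0$ be a quadratic extension of number fields, and let $T'$ be a set of real places of $E_0$ that become complex in $E$. If $|T'|$ is even, then there is a $\theta\in E_0^\times$ which is negative at the places in $T'$ and is a norm from $E\otimes_{E_0}E_{0,w}$ at every place $w\notin T'$.\qed
\end{theorem}

The latter is also immediate from Artin reciprocity. The id\`ele with components $-1$ on $T'$ and $1$ elsewhere has trivial Artin symbol in $E/E_0$, so it is the product of an element $\theta\in E_0^\times$ and the norm of an id\`ele of $E$.

\subsection{Hermitian forms over \texorpdfstring{$\bQ_p\otimes E$}{Q\_p E}}

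\begin{lemma}[{cf.~\cite{Jacobson}}]\label{lemma:local}
Let $p$ be a prime and let $\lambda,\mu\in(E_0^\times)^N$. Assume that $\prod_i\mu_i=z\bar z\prod_i\lambda_i$ for some $z\in\bQ_p\otimes E$. Then there is an isometry $\bQ_p\otimes V_\lambda\to\bQ_p\otimes V_\mu$ commuting with $\alpha$.
\end{lemma}

\begin{proof}
Put $K=\bQ_p\otimes E$, and write $\langle a_1,\dots,a_k\rangle$ for the hermitian form $\sum a_ix_i\bar y_i$ on $K^k$. Let $a,a'\in E_0^\times$. Applying Theorem \ref{thm:universal} over $E_{0,w}$ for each $w\mid p$, we find $x,y\in K$ with $ax\bar x+a'y\bar y=1$. The vectors $(x,y)$ and $(-a'\bar y,a\bar x)$ have determinant $1$, so they form a basis of $K^2$. In this basis $\langle a,a'\rangle$ becomes $\langle1,aa'\rangle$.

By induction $\langle\lambda_1,\dots,\lambda_N\rangle\cong\langle1,\dots,1,\prod_i\lambda_i\rangle$, and likewise for $\mu$. Scaling the last basis vector by the unit $z$ shows that the two hermitian forms are isomorphic. Now take traces.
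\end{proof}

\subsection{Transport of the lattice}

\begin{proposition}\label{prop:signs}
Let $\lambda\in(E_0^\times)^N$ be such that $V_\lambda$ contains an $\alpha$-stable even unimodular lattice. Let $J\subset\{1,\dots,N\}\times T$ be a subset of even cardinality. Then there is a $\mu\in(E_0^\times)^N$ such that
\begin{enumerate}
\item for all $i$ and all $w\in T$, we have $w(\mu_i/\lambda_i)<0$ if and only if $(i,w)\in J$,
\item $V_\mu$ contains an $\alpha$-stable even unimodular lattice.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T'$ be the set of $w\in T$ that occur in an odd number of pairs of $J$. Then $|T'|$ is even, and we take $\theta$ as in Theorem \ref{thm:reciprocity}. At a place in $T\setminus T'$ it is a norm from $\bC$, hence positive. Since $E_0$ is dense in $\bR\otimes E_0$, we can choose $\theta_2,\dots,\theta_N\in E_0^\times$ such that for all $w\in T$
\[
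	w(\theta_i)<0\iff(i,w)\in J.
\]
By the definition of $T'$, the same then holds for $\theta_1:=\theta/(\theta_2\cdots\theta_N)$. So $\mu_i:=\theta_i\lambda_i$ satisfies (i).

The quotient $\prod_i\mu_i/\prod_i\lambda_i=\theta$ is a norm at all finite places. By Lemma \ref{lemma:local} and the hypothesis on $\lambda$, the space $\bQ_p\otimes V_\mu$ contains an $\alpha$-stable even unimodular $\bZ_p$-lattice $\Lambda_p$ for every prime $p$. For all but finitely many $p$ the lattice $\bZ_p\otimes A^N$ has these three properties, and for those $p$ we take it as $\Lambda_p$. There is then a lattice in $V_\mu$ whose completions are the $\Lambda_p$, see \cite[81:14]{OMeara}. It is $\alpha$-stable, even and unimodular, since all its completions are.
\end{proof}

\section{Even unimodular lattices of arbitrary signature}\label{sec:the-proof}

\begin{proof}[Proof of Theorem \ref{bigthm:main}]
Write $S=P^N$; we may assume $N\geq1$. Negating the form interchanges $r$ and $s$, so we may also assume $r\geq s$.

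\medskip\noindent
\emph{The polynomial $P$}.
If $P$ is linear, then $P=t\mp1$ by (C1). In that case take $\pm\mathrm{id}$ on the orthogonal sum of $s$ hyperbolic planes and $(r-s)/8$ copies of the $E_8$ lattice; the determinant is $1$ since $r+s$ is even. Otherwise $\pm1$ are not roots of $P$, and by (C1) the roots of $P$ come in pairs $z,z^{-1}$. So $P$ is reciprocal of even degree $2n$, and the preceding sections apply, with $nN=(r+s)/2$.

\medskip\noindent
\emph{Choice of signs}.
Take $\lambda$ as in Corollary \ref{cor:split}. Lemma \ref{lemma:signature} gives $m(S)+2\nu(\lambda)=nN$. As $m(S)\leq s$ by (C2), it follows that
\[
	\nu(\lambda)\geq\frac{nN-s}{2}=\frac{r-s}{4}.
\]
We can therefore choose a set $J$ of exactly $(r-s)/4$ pairs $(i,w)\in\{1,\dots,N\}\times T$ with $w(\lambda_i)<0$. Its cardinality is even because $r\equiv s\bmod 8$.

\medskip\noindent
\emph{The lattice}.
By Proposition \ref{prop:signs} there is a $\mu$ with $\nu(\mu)=\nu(\lambda)-(r-s)/4$ such that $V_\mu$ contains an $\alpha$-stable even unimodular lattice $\Lambda$. This lattice has rank $r+s$, and by Lemma \ref{lemma:signature} its negative index is
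\[
	m(S)+2\nu(\mu)=nN-\frac{r-s}{2}=s.
\]
So $\Lambda$ has signature $(r,s)$, and multiplication by $\alpha$ is an element of $\SO(\Lambda)$ with characteristic polynomial $S$.
\end{proof}

\begin{remark}
The proof also allows one to prescribe the signs $w(\mu_i)$ for all $i$ and all $w\in T$, provided that exactly $(s-m(S))/2$ of them are negative. Indeed, this number has the same parity as $\nu(\lambda)$, so the prescribed signs differ from those of $\lambda$ on a set $J$ of even cardinality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bayer02}
E.~Bayer-Fluckiger, \emph{Determinants of integral ideal lattices and automorphisms of given characteristic polynomial}, J. Algebra \textbf{257} (2002), 215--221.

\bibitem{Bayer20}
E.~Bayer-Fluckiger, \emph{Isometries of lattices and Hasse principles}, arXiv:2001.07094.

\bibitem{Bayer22}
E.~Bayer-Fluckiger, \emph{Automorphisms of K3 surfaces, signatures, and isometries of lattices}, arXiv:2209.06698.

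\bibitem{BMS}
E.~Bayer-Fluckiger, S.~Muller and M.~Sch\"utt, \emph{Dynamical degrees of automorphisms of non-projective hyperk\"ahler manifolds}, arXiv:2610.14243.

\bibitem{BT}
E.~Bayer-Fluckiger and L.~Taelman, \emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. \textbf{22} (2020), 3467--3490; arXiv:1708.05540.

\bibitem{Bhargava}
M.~Bhargava, \emph{Most hyperelliptic curves over $\bQ$ have no rational points}, arXiv:1308.0395.

\bibitem{BhargavaGross}
M.~Bhargava and B.~H.~Gross, \emph{The average size of the $2$-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point}, arXiv:1208.1007.

\bibitem{GM}
B.~H.~Gross and C.~T.~McMullen, \emph{Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra \textbf{257} (2002), 265--290.

\bibitem{Jacobson}
N.~Jacobson, \emph{A note on hermitian forms}, Bull. Amer. Math. Soc. \textbf{46} (1940), 264--268.

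\bibitem{Kirschmer}
M.~Kirschmer, \emph{Automorphisms of even unimodular lattices over number fields}, J. Number Theory \textbf{197} (2019), 121--134.

\bibitem{Landherr}
W.~Landherr, \emph{\"Aquivalenz Hermitescher Formen \"uber einem beliebigen algebraischen Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1936), 245--248.

\bibitem{McMullen}
C.~T.~McMullen, \emph{K3 surfaces, entropy and glue}, J. Reine Angew. Math. \textbf{658} (2011), 1--25.

\bibitem{Milnor}
J.~Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8} (1969), 83--97.

\bibitem{Nikulin}
V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem{OMeara}
O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Grundlehren Math. Wiss. \textbf{117}, Springer, 1973.

\bibitem{Serre}
J.-P.~Serre, \emph{Corps locaux}, Hermann, Paris, 1962.

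\bibitem{Takada22}
Y.~Takada, \emph{Lattice isometries and K3 surface automorphisms: Salem numbers of degree $20$}, arXiv:2210.12946.

\bibitem{Takada24}
Y.~Takada, \emph{Characteristic polynomials of isometries of even unimodular lattices}, arXiv:2401.12620.

\end{thebibliography}

\end{document}
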